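\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\ve}{\mathbf{v}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dyw}{\operatorname{div}}
\newcommand{\rot}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newtheorem{tw}{Theorem}[section]
\newtheorem{defn}[tw]{Definition}
\newtheorem{stw}[tw]{Proposition}
\newtheorem{lemat}[tw]{Lemma}
\numberwithin{equation}{section}

\title{On boundedness of the density in steady planar\\ compressible flow with no-slip walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steady compressible Navier--Stokes system in a bounded planar domain with the no-slip boundary condition. For every adiabatic exponent $\gamma>1$ we prove that the density of every weak solution is bounded up to the boundary, provided that the ratio of bulk to shear viscosity exceeds a constant. This constant does not depend on the forces or the mass, which may be arbitrarily large, and vacuum is allowed. If the pressure also has a power-like singularity at vacuum, we prove that solutions exist and that the density is bounded away from zero as well. Such bounds were known in the interior and for slip boundary conditions. The main new tool is a Lyapunov function across scales, built from the effective viscous flux and the vorticity at a point of the wall.
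\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^2$ be a bounded domain filled with a viscous barotropic fluid in steady motion. The density $\varrho\ge0$ and the velocity $\ve$ satisfy
\begin{gather}
\dyw(\varrho\ve\otimes\ve)-\mu\Delta\ve-(\mu+\nu)\nabla\dyw\ve+\nabla P(\varrho)=\varrho\mathbf F_1+\mathbf F_2,\label{mom}\\
\dyw(\varrho\ve)=0\quad\text{in }\Omega,\qquad \ve=0\quad\text{on }\partial\Omega.\label{mass}
\end{gather}
Here $\mu>0$ and $\nu$ are constant viscosities and $\mathbf F_1,\mathbf F_2\in L^\infty(\Omega)$ are given forces. The pressure is
\begin{equation}\label{law}
P(\varrho)=a\varrho^\gamma-b\varrho^{-k},\qquad a>0,\quad b\ge0,\quad\gamma>1,\quad k>0.
\end{equation}
For $b=0$ this is the isentropic law, and we then put $k=1$. For $b>0$ it is a vacuumless model in the sense of {\L}asica \cite{las}, with a cold pressure of the type used by Bresch and Desjardins \cite{bd}. We ask whether $\varrho$, and in the second case also $1/\varrho$, stays bounded at the wall.

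\subsection{Discussion of the theory}

Lions \cite[Chapter 6]{lions} constructed weak solutions for $b=0$ and large data, and proved that in the plane their density is locally bounded in $\Omega$. Mucha and Pokorn\'y \cite{mp} obtained solutions with density bounded in all of $\Omega$ under slip boundary conditions. {\L}asica \cite{las}, again with slip, showed that a pressure singular at vacuum also gives a positive lower bound. All these results follow from an $L^\infty$ estimate of the effective viscous flux. The slip condition prescribes the vorticity on the boundary, and the flux then gains one derivative.

Under the no-slip condition this gain is lost. The flux contains a harmonic part, which to leading order is $\mu/(3\mu+\nu)$ times the harmonic Bergman projection of the pressure, and this projection is unbounded on $L^\infty$. It appears in the work of Plotnikov, Ruban and Soko{\l}owski \cite{prs} on steady strong solutions in a perturbative regime. For the evolutionary system, Perepelitsa \cite{per} obtained solutions near a constant state whose density satisfies a H\"older condition at the wall. Huang, Xin and Yan \cite{hxy} and Wang and Zhong \cite{wz} allowed vacuum and proved $L^q$ bounds for the density, $q<\infty$, for small energy. These three papers assume that $\nu/\mu$ is large. To our knowledge, no pointwise bound for the density up to a no-slip wall was known for large steady flows with the pressure \eqref{law}, for any value of $\nu/\mu$.

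\subsection{Statement of results}

\begin{defn}
A weak solution is a pair $(\varrho,\ve)$ with $\varrho\ge0$ ($\varrho>0$ a.e.\ if $b>0$), $P(\varrho)\in L^2(\Omega)$ and $\ve\in W^{1,2}_0(\Omega)$ that satisfies \eqref{mom} and \eqref{mass} in the sense of distributions.
\end{defn}

\begin{tw}\label{main}
Let $\Omega\subset\mathbb R^2$ be a bounded domain of class $C^3$. There is $\Lambda=\Lambda(\Omega,\gamma,k)>0$ with the following property. If $\nu\ge\Lambda\mu$, then for all $\mathbf F_1,\mathbf F_2\in L^\infty(\Omega)$ every weak solution satisfies
\[
\varrho\in L^\infty(\Omega),\qquad \ve\in W^{1,q}(\Omega)\quad\text{for all }q<\infty.
\]
If $b>0$, then also $1/\varrho\in L^\infty(\Omega)$.
\end{tw}

\begin{tw}\label{exist}
Under the same assumptions, for every prescribed mass $\int_\Omega\varrho>0$ there exists a weak solution with these properties.
\end{tw}

Thus the density bounds of \cite{mp} and \cite{las} hold at a no-slip wall for the laws \eqref{law}. The condition $\nu\ge\Lambda\mu$ is used throughout the proof, and we make no claim for smaller ratios.

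We describe the proof briefly. Near a boundary point, at scale $r=e^{-t}$, the flux is close to a number $g(t)$ and the velocity contains a shear of strength $w(t)$. A wedge of vacuum along the wall makes $g$ grow with $t$. However, the vacuum is being compressed, so it has to be supplied by the shear, and this weakens the shear. We show that $(\nu/\mu)g^2+2w^2$ is essentially nonincreasing in $t$. The sign comes from a sharp quadratic inequality, Proposition \ref{quad}. Following the linear part of a solution through the scales is an idea familiar from free boundary problems \cite{als}. Positivity with a scale-invariant weight is in the spirit of \cite{mm}.

The paper is organised as follows. The next subsection gives integral and interior estimates. In Section 2 we bound the pressure pointwise by the flux. Section 3 contains a smallness criterion and the proof of Theorem \ref{main} for $b>0$. Section 4 treats $b=0$. In Section 5 we prove Theorem \ref{exist}.

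\subsection{A priori estimates}

We put
\begin{gather*}
\varepsilon=\frac{\mu}{2\mu+\nu},\qquad \kappa=\frac{\varepsilon}{1+\varepsilon},\qquad p=\frac{P(\varrho)}{2\mu+\nu},\qquad K=\frac{\varrho P'(\varrho)}{2\mu+\nu},\\
d=\dyw\ve,\qquad \omega=\rot\ve,\qquad G=p-d,\qquad \Phi=G-i\varepsilon\omega,
\end{gather*}
and $\delta=\min(1,\operatorname{dist}(\cdot,\partial\Omega))$. Thus $G$ is the normalised effective viscous flux. We identify vectors with complex numbers, so that $2\partial\ve=d+i\omega$.

Constants are chosen in the following order. The constants $c_0,C_0,C_1,N$ depend only on $\Omega,\gamma,k$. A small exponent $\sigma>0$ is chosen in terms of them. The constants $c,C$ and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ may also depend on $\sigma$. Then $\kappa$ is taken small, which fixes $\Lambda$. Constants $C_*$ may depend on all the data and on the solution, but not on the point of $\overline\Omega$ under consideration. We write $O_*$ when the implicit constant is of this kind.

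With $c_0=\min(\gamma,k)$ we have $c_0|p|\le K\le C|p|+C_*$, and $K=\gamma p$ if $b=0$. Since $\varrho\in L^2$, the zero extension of $(\varrho,\ve)$ is a renormalised solution of the continuity equation \cite{dl,ns}. In particular
\begin{equation}\label{transp}
\ve\cdot\nabla p=-Kd=K(G-p)
\end{equation}
in the renormalised sense, and $\int_\Omega\beta(p)d=0$ for bounded continuous $\beta$. If $j\in C^1$ is convex and Lipschitz, then $j(p)-j(G)\le j'(p)d$. By approximation,
\begin{equation}\label{major}
\int_\Omega j(p)\le\int_\Omega j(G)\qquad\text{for every convex Lipschitz }j.
\end{equation}
So it suffices to bound $G$ from above if $b=0$, and to bound $|G|$ if $b>0$. Then $p$ is bounded by \eqref{major}, and the assertion on $\ve$ follows from the $L^q$ theory of the Lam\'e system.

\begin{lemat}\label{Lq}
Let $q=4/\sigma$. If $\kappa$ is small, then $p,\nabla\ve\in L^q(\Omega)$ and $\bar\partial\Phi\in L^{q/2}(\Omega)$.
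\end{lemat}

\begin{proof}
We view \eqref{mom} as a Stokes system with prescribed divergence $d$ and pressure $(2\mu+\nu)G+\mu d$. The $L^r$ theory \cite[Chapter IV]{galdi} gives $G=\varepsilon Td+G_0$. Here $T$ depends only on $\Omega$ and is bounded on $L^r$ for $1<r<\infty$, and $G_0\in L^r$ whenever $\varrho,\varrho|\ve|^2\in L^r$.

For such $r\in[2,q]$ consider the rearrangement invariant norms
\[
\|f\|_{(n)}=\inf\{\|f_1\|_r+n\|f_2\|_2\colon f=f_1+f_2\},
\]
which are finite on $L^2$. By \eqref{major} and the Hardy--Littlewood--P\'olya principle \cite[Chapter 2]{bs}, $\|p\|_{(n)}\le\|G\|_{(n)}$. Hence $\|G\|_{(n)}\le C\varepsilon\|G\|_{(n)}+\|G_0\|_r$. Letting $n\to\infty$ we get $G,p\in L^r$.

If $p\in L^r$, then $\varrho|\ve|^2\in L^{r'}$ for all $r'<\gamma r$. So finitely many steps give $p\in L^q$, and then $\nabla\ve\in L^q$. Finally, \eqref{mom} says that
\begin{equation}\label{CR}
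2(2\mu+\nu)\bar\partial\Phi=\varrho\mathbf F_1+\mathbf F_2-\varrho\ve\cdot\nabla\ve ,
\end{equation}
and the right-hand side belongs to $L^{q/2}$.
\end{proof}

It follows that $\Phi$ is continuous in $\Omega$, $|\Phi|\le C_*\delta^{-\sigma}$ and $|\ve|\le C_*\delta^{1-\sigma}$.

\begin{lemat}\label{flow}
We have $|p|\le C_*\delta^{-\sigma}$, and \eqref{transp} holds along almost every trajectory of $\ve$. If the backward trajectory of $x$ stays in $\Omega$ for a time $T$ and $|G|\le M$ on it, then for a.e.\ such $x$
\begin{equation}\label{ode}
|p(x)|\le M+\frac1{c_0T}.
\end{equation}
\end{lemat}

\begin{proof}
Let $\vartheta\in C_c^\infty(\Omega)$, $0\le\vartheta\le1$, and $h=(\vartheta-M'/|p|)_+$ with $M'$ large. On $\{h>0\}$ we have $|p|\ge2|G|$, so \eqref{transp} gives
\[
\ve\cdot\nabla h\le\|\ve\cdot\nabla\vartheta\|_\infty-c_0M'/2<0.
\]
On the other hand $\int\varrho\ve\cdot\nabla h=0$ by renormalisation. Hence $h=0$, and $p$ is locally bounded.

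Now $d$ and $\omega$ are locally bounded, so $\ve$ is locally log-Lipschitz. Its local flow is unique and preserves null sets, and \eqref{transp} holds along almost every trajectory \cite{dl}. While $|p|>M$, the derivative of $|p|-M$ along the trajectory is at most $-c_0(|p|-M)^2$. This gives \eqref{ode}. The choice $T=\delta^\sigma/C_*$ gives the first assertion.
\end{proof}

\section{Estimates near the boundary}

\subsection{Representation of the flux and the velocity}

Let $B_R^+=\{z=x+iy\colon|z|<R,\ y>0\}$. By the Kellogg--Warschawski theorem, near each boundary point $\Omega$ is the image of $B_3^+$ under a conformal map $\Psi$ that is $C^{2,1/2}$ up to the real segment. Using finitely many maps and their horizontal translates, we may assume that all bounds are uniform and that the curves $y\mapsto\Psi(iy)$ cover a neighbourhood of $\partial\Omega$ in $\Omega$. It is therefore enough to estimate $G$ on the imaginary axis of such a chart.

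We transplant $p,d,\omega,G,\delta$ as scalars, and we set $p=0$ outside $B_2^+$. The field $u=(\ve\circ\Psi)/\Psi'$ has the transplanted trajectories, so $u\cdot\nabla p=-Kd$. Moreover
\[
2\partial u=d+i\omega-e_0,\qquad e_0=2u\Psi''/\Psi'\in C^{1/2},\qquad e_0=O_*(y^{1/2}).
\]
Writing $\zeta=x'+iy'$ and integrating over the upper half-plane, we define
\[
\cB f(z)=-\frac1\pi\int\frac{f(\zeta)}{(z-\bar\zeta)^2},\qquad
\cC f(z)=\frac1\pi\int\frac{f(\zeta)}{(\bar z-\bar\zeta)(z-\bar\zeta)}.
\]
The operator $\cB$ is the Bergman projection. The next lemma is a local version of a known formula; compare \cite[Lemma 2.5]{wz} for the disc.

\begin{lemat}
There is $e\in C^{1/2}(\overline{B_{3/2}^+})$ such that in $B^+_{3/2}$
\begin{align}
-G+i\omega&=-\cB p+(1-2\kappa)\overline{\cB p}+e,\label{rep1}\\
u&=iy\big(\cC p+(1-2\kappa)\overline{\cB p}+e\big)+O_*(y^{3/2}).\label{rep2}
\end{align}
\end{lemat}

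\begin{proof}
We have $iy\,\cC p=\frac1{2\pi}\int p\,\big(\frac1{\bar z-\bar\zeta}-\frac1{z-\bar\zeta}\big)$. Hence $u^0=iy(\cC p+(1-2\kappa)\overline{\cB p})$ belongs to $W^{1,q}(B_2^+)$, vanishes for $y=0$, and satisfies $2\partial u^0=p-\cB p+(1-2\kappa)\overline{\cB p}$. For $u^1=u-u^0$ this gives
\[
\dyw u^1+i\varepsilon\rot u^1=2\kappa\cB p-\Phi-\re e_0-i\varepsilon\im e_0 .
\]
Applying $\bar\partial$ we obtain a Lam\'e system for $u^1$ with right-hand side in $L^{q/2}+\dyw C^{1/2}$. By the boundary Schauder estimates $u^1\in C^{1,1/2}$, and so $u^1=2iy\,\partial u^1+O_*(y^{3/2})$. We take $e=e_0+2\partial u^1$.
\end{proof}

We record two consequences. For any constant $\bar p$,
\begin{equation}\label{diff}
\Phi(z)-\Phi(z')=-\frac{2\kappa}\pi\int(p-\bar p)\,\partial_{x'}\Big(\frac1{z-\bar\zeta}-\frac1{z'-\bar\zeta}\Big)+O_*(|z-z'|^{1/2}),
\end{equation}
and
\begin{equation}\label{vel}
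\frac{u}{iy}=i\omega-G+\frac{2iy}\pi\int\frac{p}{(\bar z-\bar\zeta)(z-\bar\zeta)^2}+O_*(y^{1/2}).
\end{equation}
The operator in \eqref{vel} is $\cB+\cC$, and its kernel has integral $1$.

\subsection{Control of the pressure by the flux}

Let $\alpha=\sigma$ if $b=0$ and $\alpha=0$ if $b>0$. We define
\[
W=|G|+A\delta^\alpha,\qquad S=2+\frac{|\omega|}W,\qquad
\Delta(z,\zeta)=\frac{(|z-\zeta|+\delta(z)+\delta(\zeta))^2}{\delta(z)\delta(\zeta)}.
\]
The pressure relaxes in time $1/W$, and in this time a particle travels a distance of order at most $S\delta$ along the wall. The function $\Delta$ satisfies $\Delta(z,z'')\le\Delta(z,z')\Delta(z',z'')$. In a chart it is comparable to $|z-\bar\zeta|^2/(yy')$.

For $A\ge1$ we have $S\le C_*\delta^{-2\sigma}$. We fix a small $\delta_0=1/C_*$. Then we take $A=C_*$ so large that $|\Phi|+|d|\le\kappa^2W$ for $\delta\ge\delta_0$, that $K\lesssim|p|+W$, and that all remainders $O_*(y^{1/2})$ above are at most $\kappa^2S^{-10}W$. Remainders of this size are absorbed below without comment.

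\begin{stw}\label{harnack}
Let $N=6+2/c_0$. Then $|d|\le NW$ a.e.\ in $\Omega$, and with $\Delta=\Delta(z,\zeta)$
\begin{gather}
\Theta_z(\zeta):=\frac{W(\zeta)+|\omega(\zeta)-\omega(z)|}{W(z)}\lesssim\Delta^\sigma,\label{slow}\\
|\Phi(\zeta)-\Phi(z)|\lesssim\kappa W(z)S(z)^{-3/4}\Delta^{2\sigma}.\label{gain}
\end{gather}
In $B_1^+$ we have
\begin{equation}\label{shear}
|u+y\omega|\le C_0\,yW.
\end{equation}
If $\bar p$ is a constant, $\beta=p-\bar p$ or $\beta=|p-\bar p|$, and $\psi$ is Lipschitz with compact support in $B_1^+$, then
\begin{equation}\label{test}
\Big|\int\beta\,\partial_{x'}\psi\Big|\lesssim\frac1{S(z)}\int\Big(|\nabla\psi|+\frac{|\psi|}{y'}\Big)\Theta_z\,(|\beta|+|d|).
\end{equation}
\end{stw}

\begin{proof}
Replace $W$ by $W+\eta\delta^{-\sigma}$, $\eta>0$. By Lemma \ref{flow}, $\operatorname{ess\,sup}|d|/W$ is then finite and continuous in $\eta$, and it tends to $0$ as $\eta\to\infty$. We show that for every $\eta\ge0$ the bound $|d|\le NW$ implies \eqref{slow}--\eqref{test} and $|d|\le NW/2$. The proposition then follows by continuity in $\eta$.

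\emph{Step 1.} Let $W^*(z)=\sup_\zeta W(\zeta)\Delta(z,\zeta)^{-\sigma}$. It is finite, and $W^*(\zeta)\le\Delta^\sigma W^*(z)$. By \eqref{diff}, the oscillation of $\Phi$ on a ball of radius $c\delta(z)$ about $z$ is $\lesssim\kappa W^*(z)$. Away from the boundary this holds by the choice of $A$. We join $z$ to $\zeta$ by a chain of such balls, first moving away from the boundary and then towards it. Summing a geometric series gives
\[
|\Phi(\zeta)-\Phi(z)|\lesssim\kappa W^*(z)\Delta^\sigma .
\]
Hence $W^*\le W+C\kappa W^*$, so $W^*\le2W$. This proves \eqref{slow}. Now \eqref{vel} gives \eqref{shear}, with $C_0$ independent of $\sigma$.

\emph{Step 2.} Write $u=-y'\omega(z)+\tilde u$. Then $|\tilde u|/y'+|\dyw u|+K\lesssim W(z)\Theta_z$. Testing $u\cdot\nabla\beta=-\beta'Kd$ with $\psi/y'$ we get
\begin{equation}\label{testid}
\omega(z)\int\beta\,\partial_{x'}\psi=\int\beta\,\tilde u\cdot\nabla\frac\psi{y'}+\int(\beta\dyw u-\beta'Kd)\frac\psi{y'}.
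\end{equation}
This gives \eqref{test} if $S(z)\ge4$. Otherwise \eqref{test} is trivial.

\emph{Step 3.} Let $z=iy$, $|z'-z|\le y/2$ and $S=S(z)$. In \eqref{diff} we take $\bar p=0$ and cut the expression in parentheses smoothly at height $y'\asymp y/S$. By \eqref{slow}, the lower part contributes $\lesssim\kappa W(z)S^{-1+\sigma}$. The region $|\zeta|\ge1/2$ contributes $O_*(y)$. By \eqref{test}, the rest contributes at most
\[
\frac{C\kappa W(z)}S\int_{y'>y/S}\frac{y\,\Delta^{2\sigma}}{y'|z-\bar\zeta|^2}\lesssim\kappa W(z)S^{-1+2\sigma}.
\]
By \eqref{slow} we also have $S(z)\lesssim S(\zeta)\Delta^\sigma$. Summing along a chain gives \eqref{gain}.

\emph{Step 4.} Let $X$ be the backward trajectory of a point $z$ with $\delta(z)\le\delta_0$. Suppose that $W(X)\le4W(z)$ up to time $\tau/W(z)$. By \eqref{shear}, the height of $X$ changes at most by the factor $e^{4C_0\tau}$. The horizontal speed is $\lesssim W(z)(S+\Delta^\sigma)\im X$. After enlarging $C_0$ we get $\Delta(z,X)\lesssim(Se^\tau)^{C_0}$. For small $\sigma$, \eqref{gain} gives
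\begin{equation}\label{path}
|\Phi(X)-\Phi(z)|\lesssim\kappa W(z)S^{-3/4}(Se^\tau)^{1/100}.
\end{equation}
For $\tau\le1$ it follows that $X$ stays in the chart and that $|G(X)-G(z)|\le W(z)$. The factors $\delta^{\pm\sigma}$ at most double, so $W(X)\le3W(z)$. By continuity, the supposition holds up to $\tau=1$. Now \eqref{ode} gives $|p(z)|\le(2+1/c_0)W(z)$, so $|d(z)|\le NW(z)/2$.
\end{proof}

\section{Relaxation and separation from vacuum}

If $b>0$, then $|\log\varrho|$ is at most logarithmic in $W$. This leaves enough time for the pressure to adjust to the flux.

\begin{lemat}\label{budget}
Let $b>0$. There is $M_0=C_*$ such that $|d|\lesssim\kappa|G|$ a.e.\ on $\{|G|\ge M_0\}$.
\end{lemat}

\begin{proof}
Let $M=|G(z)|\ge M_0\ge A^2$. Along the trajectory of $z$ we use the time $\tau$ with $\mathrm d\tau=W\dd t$. By \eqref{path}, $G$ changes by a factor $1+O(\kappa)$ per unit of $\tau$ while $|G|\ge A$. So on a backward interval of length $(c/\kappa)\log M$ it keeps its sign, and $M^{1/2}\le|G|\le M^2$.

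Let $\varrho_G$ be the density at which $p=G$, and let $h=\log(\varrho/\varrho_G)$. For large $M_0$, \eqref{law} has three consequences on this interval. First, $|h|\lesssim\log M$, because $|p|\lesssim W$. Second, $\log\varrho_G$ changes by $O(\kappa)$ per unit of $\tau$. Third, $\mathrm d\log\varrho/\mathrm d\tau=(G-p)/W$ has the sign of $-h$ and modulus $\gtrsim\min(1,|h|)$. For small $\kappa$ these give $|h(z)|\lesssim\kappa$, which is the assertion.
\end{proof}

The following smallness criterion is used for both pressure laws.

\begin{stw}\label{decay}
There is $\eta_0>0$, independent of $\kappa$ and of the data, with the following property. Let $r_0\le1/C_*$ and $W(ir_0)\le2|G(ir_0)|$. Assume $G(ir_0)>0$ if $b=0$, and $|G(ir_0)|\ge2M_0$ if $b>0$. If
\begin{equation}\label{small}
\text{the mean of $|d|$ over }\{|x|<S(ir_0)r_0,\ 0<y<r_0\}\text{ is at most }\eta_0|G(ir_0)|,
\end{equation}
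then $|G(ir)|\le2|G(ir_0)|$ for all $r\le r_0$.
\end{stw}

\begin{proof}
We choose $L$ large and then $\eta_1,\theta,\eta_0,\kappa$ small, in this order. Put
\[
r_1=\theta r_0,\qquad g_0=|G(ir_1)|,\qquad S=S(ir_1),\qquad Q_r=(-LSr,LSr)\times(0,r).
\]
Below, $r$ and $R$ are dyadic multiples of $r_1$. Let $\Phi_r,G_r$ be the means over $Q_r$, and let $\|\cdot\|_r$ be the $L^2$ mean over $Q_r$. Set
\[
F(r)=\|\Phi-\Phi_r\|_r/g_0,\qquad D(r)=F(r)+\|d\|_r/g_0.
\]
We prove by induction that for $r\le r_1$
\begin{equation}\label{ind}
D(R)\le\eta_1(R/r_1)^{1/10}\quad(r\le R\le\sqrt r),\qquad |\Phi_r-\Phi_{r_1}|+g_0F(r)\le\kappa g_0 .
\end{equation}

\emph{Step 1: the start.} By \eqref{gain}, $D(R)\lesssim(LR/r_1)^{4\sigma}$ for $R\ge r_1$. This gives the first bound for $R\ge\theta^{-1/2}r_1$. For $r_1\le R\le\theta^{-1/2}r_1$, the box $Q_R$ lies in the box of \eqref{small} and fills a fraction $\gtrsim\theta^3$ of it. Then $F(R)\lesssim_{L,\theta}\kappa$ by \eqref{gain}. Also $\|d\|_R/g_0$ is as small as we wish, by interpolation between \eqref{small} and the $L^3$ bound that follows from $|d|\le NW$. The second bound for $r=r_1$ follows from Step 2 with $z_*=ir_1$.

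In the induction step we choose $z_*\in Q_r$ with $\im z_*\ge r/2$ and $|\Phi(z_*)-\Phi_r|\le2\kappa g_0$. Then $|\Phi(z_*)-\Phi(ir_1)|\lesssim L^{4\sigma}\kappa g_0$. So $W(z_*)\asymp g_0$, and $S(z_*)$ equals $S$ up to a factor $CL^{4\sigma}$. By \eqref{gain},
\begin{equation}\label{theta}
\Theta_{z_*}(\zeta)\lesssim\big(L^3R^2/(ry')\big)^{2\sigma}\qquad\text{on }Q_R,\quad R\ge r.
\end{equation}

\emph{Step 2: the flux.} We use \eqref{diff} for $z,z'\in Q_r$, with $\bar p=G_r$. By the first part of \eqref{ind}, $\|p-G_r\|_R+\|d\|_R\lesssim a_R:=g_0\eta_1(R/r_1)^{1/10}$. We split the integral by a smooth partition of unity adapted to the boxes $Q_R$.

The part in $Q_{8r}$ has $L^2$ mean $\lesssim a_r$, because $\cB$ is bounded on $L^2$. The part in $Q_R\cap\{|x'|\ge LSR/4\}$, $R\ge8r$, is $\lesssim(r/R)a_R$ by the size of the kernel. On $Q_R\cap\{y'\ge R/4\}$ we use \eqref{test}. There the function $\psi=(z-\bar\zeta)^{-1}-(z'-\bar\zeta)^{-1}$ satisfies
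\[
\|\psi\|_{L^2}+R\|\nabla\psi\|_{L^2}\lesssim_L\min(1,Sr/R).
\]
The $x'$-derivative of the cut-off is $O(1/(SR))$. So this part is at most a constant depending on $L$ times
\[
\frac1{SR}\min(1,Sr/R)\,(R/r)^{2\sigma}R\sqrt S\,a_R\le(r/R)^{1/2-2\sigma}a_R .
\]
The region outside $Q_{\sqrt r}$ and the remainder in \eqref{diff} contribute at most $\kappa r^{1/4}g_0$ to $\Phi(z)-\Phi(z')$. Summing over $R$ we obtain
\begin{equation}\label{Fest}
F(r)\lesssim_L\kappa\eta_1(r/r_1)^{1/10}.
\end{equation}
Since $g_0F(r/2)+|\Phi_{r/2}-\Phi_r|\lesssim g_0F(r)$, summation of \eqref{Fest} over the previous scales gives the second part of \eqref{ind} at $r/2$.

\emph{Step 3: the velocity.} Let $\vartheta$ be a cut-off between $Q_{r/2}$ and $Q_r$. We claim that
\begin{equation}\label{cut}
|u\cdot\nabla\vartheta|\lesssim L^{-1/2}g_0 .
\end{equation}
For the horizontal component, and for the vertical one when $y\le r/L$, this follows from \eqref{shear} and \eqref{theta}. Let $z\in Q_r$ with $y\ge r/L$. By \eqref{vel}, up to the remainder,
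\[
u_2/y=G_r-G+\re(\cB+\cC)(p-G_r),\qquad |G(z)-G_r|\lesssim_L\kappa g_0 .
\]
Let $Z=\{|x'-x|<Mr,\ r/M<y'<Mr\}$. The integral outside $Z$ is $\lesssim_LM^{-1/2}g_0$. We apply \eqref{test} to $\beta=|p-G_r|$ and to a function $\psi$ that rises in $x'$ from $0$ to $1$ across $Z$ and then returns to $0$ over the length $SMr$. This shows that the mean of $|p-G_r|$ over $Z$ is $\lesssim_{L,M}\eta_1g_0$. On $Z$ we have $|p|\lesssim_{L,M}g_0$, and the kernel is locally in $L^{3/2}$. Choosing $M$ large and then $\eta_1$ small proves \eqref{cut}.

\emph{Step 4: the pressure.} Let $f=p-G_r$. On the set where $|G-G_r|\le cg_0$ we have $|f|\le Cg_0$ and $2K-f\asymp g_0$. For $b=0$ this is because $2K-f=(2\gamma-1)p+G_r$. For $b>0$ it follows from Lemma \ref{budget}. With this $C$ put $\beta=\min(f^2,4C^2g_0^2)$. On the same set
\[
u\cdot\nabla\beta+\beta d=-(2K-f)\,f\,\big(f-(G-G_r)\big).
\]
On the rest of $Q_r$ we have $g_0+W\lesssim|G-G_r|$. In both cases
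\[
\dyw(\beta u)\le-cg_0\beta+Cg_0|G-G_r|^2,\qquad d^2\lesssim\beta+|G-G_r|^2,
\]
with constants independent of $L$. Testing with $\vartheta$ gives $D(r/2)\lesssim L^{-1/4}D(r)+F(r)$. Together with \eqref{Fest} this closes the induction.

Finally, $|G(ir)-G(z_*)|\lesssim_L\kappa g_0$ by \eqref{gain}. The intermediate radii and the range $r_1\le r\le r_0$ are also covered by \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $b>0$]
We enlarge $M_0$ so that $|G(ir)|\ge M_0$ is possible only for $r\le1/C_*$. Let $r_0$ be the largest $r$ with $|G(ir)|=2M_0$, if there is one. Lemma \ref{budget} and $|d|\le NW$ give $|d|\lesssim\kappa M_0+|G-G(ir_0)|$. By \eqref{gain}, the mean in \eqref{small} is $\lesssim\kappa M_0$. Proposition \ref{decay} yields $|G(ir)|\le4M_0$ for all $r$.
\end{proof}

\section{The isentropic case}

From now on $b=0$, so $p\ge0$ and $K=\gamma p$. In vacuum $d=-G$, so \eqref{small} may fail at every scale.

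Let $e^{-t_0}$ be the largest $r\le1/C_*$ with $|G(ir)|\ge r^{\sigma/2}$. If there is none, $G$ is bounded on the axis. Otherwise, by \eqref{gain}, $G(ir)$ changes by a factor $1+O(\kappa)$ each time $r\le e^{-t_0}$ is halved. So it keeps its sign, $|G(ir)|\gtrsim r^{\sigma/2}$, and the term $A\delta^\sigma$ in $W$ is negligible. We may assume that the sign is positive. At larger scales $W(ir)\le C_*r^{\sigma/2}$, so summing \eqref{gain} over them gives $|\Phi(ie^{-t_0})|\le C_*$.

By Proposition \ref{decay}, it remains to prove the following.

\begin{stw}\label{lyap}
If \eqref{small} fails at $r_0=e^{-t}$ for all $t\in[t_0,t_1)$, where $t_1<\infty$, then $G(ie^{-t_1})\le C_*$.
\end{stw}

\subsection{The linear part of the velocity}

We write $z=re^{i\theta}$ and $r=e^{-t}$. Let $\Pi f(t)=-\frac1\pi\int_{|\zeta|>r}f\bar\zeta^{-2}$, and put $\cB_0=\cB-\Pi$ and $\cC_0=\cC+\Pi$. With respect to $\mathrm dt\dd\theta$ these two operators are convolutions in $t$. They are bounded on $L^2$, and their kernels are $O(e^{-|t-t'|})$ for $|t-t'|\ge1$. After multiplication by $\sin\theta$ they are also bounded on $L^1$. Integration over a large half-disc gives $\cB_01=\cC_01=1/2$.

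We define real functions $g(t)$ and $w(t)$ by
\[
-(1-\kappa)g+iw=-\Pi p+(1-2\kappa)\overline{\Pi p}+e(0).
\]
Then
\begin{equation}\label{gw}
g'=-\frac{2\varepsilon}\pi\int_0^\pi p\cos2\theta\dd\theta,\qquad w'=\frac{2(1-\kappa)}\pi\int_0^\pi p\sin2\theta\dd\theta .
\end{equation}
Let $U=\re(u/z)$, so that $rU$ is the radial velocity. Define
\[
\cU f=\re\Big(\frac{iy}z(\cC_0f+\overline{\cB_0f})\Big),\qquad \mathcal Rf=\re\Big(\frac{iy}z(\cC_0f-\overline{\cB_0f})\Big).
\]
Thus $\cU1=\sin^2\theta$ and $\mathcal R1=0$. By \eqref{rep1} and \eqref{rep2}, up to $O_*(r^{1/2})$,
\begin{align}
G&=(1-\kappa)g+2\kappa\re\cB_0p,\label{Gg}\\
U&=(1-\kappa)(\cU p-g\sin^2\theta)-\tfrac12w\sin2\theta+\kappa\mathcal Rp.\label{Ug}
\end{align}
In particular, for $t\ge t_0$ we have $G(ir)=(1+O(\kappa))g$ and $\omega(ir)=w+O(g)$.

Let $f$ be real and let $w_f'=\frac2\pi\int_0^\pi f\sin2\theta\dd\theta$. The computation of $\partial u^0$ with $\kappa=0$ shows that the field
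\begin{equation}\label{field}
iy(\cC_0f+\overline{\cB_0f})-yw_f
\end{equation}
vanishes on the wall and has divergence $f$ and harmonic vorticity. Let $m_f(t)$ be the mean of $f$ over $B_r^+$. The divergence theorem and differentiation give
\begin{equation}\label{mean}
\int_0^\pi\cU f\dd\theta=\frac\pi2m_f=\frac12\int_0^\pi f\dd\theta+\frac\pi4m_f'.
\end{equation}

\subsection{A quadratic inequality}

\begin{stw}\label{quad}
There is an absolute constant $c>0$ such that for all real $f\in L^2(\mathbb R\times(0,\pi))$
\[
2\iint f\,\cU f+c\iint|f-m_f|^2\le\iint\Big(\frac12+\sin^2\theta\Big)f^2 .
\]
\end{stw}

For $f=1$ the angular integrals on both sides equal $\pi$, so the weight cannot be lowered.

\begin{proof}
By Plancherel's theorem it suffices to consider $r^{i\xi}f(\theta)$ with $\xi\ne0$ and complex $f$. In this proof, integrals and norms refer to $\theta\in(0,\pi)$. Put
\[
\lambda=2+i\xi,\qquad s=\xi^2,\qquad \varphi=\theta-\frac\pi2,\qquad Z=\frac{\sinh\pi\xi}{2\xi},\qquad \tau=\frac{\tanh(\pi\xi/2)}\xi .
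\]
The inequality $x\coth x\le1+x^2/3$ gives $\tau\ge3\pi/(6+5s)$.

Let $r^{1+i\xi}(U,V)$ be the polar components of \eqref{field}, extended linearly to complex $f$. Then
\[
\lambda U+V'=f,\qquad \lambda V-U'=h,\qquad h''=sh,\qquad U=V=0\ \text{ at }\theta=0,\pi .
\]
The term $w_f$ does not contribute to $T(f):=2\re\int\bar fU$, because $\re(w_f\bar w_f')=0$. So we have to bound $T(f)$.

We have $U''+\lambda^2U=\lambda f-h'$. Let $U=U_1+U_2$, where $U_1$ and $U_2$ solve the Dirichlet problems with right-hand sides $\lambda f$ and $-h'$. Split $T=T_1+T_2$ accordingly. If $f_n$ are the coefficients of $f$ in the orthonormal sine basis, then
\[
T_1(f)=\sum_{n\ge1}\ell_n|f_n|^2,\qquad \ell_n=2\re\frac\lambda{\lambda^2-n^2}=\frac{4(s+4-n^2)}{(s+n^2-4)^2+16s}.
\]
Here $\ell_1=\frac1{1+s}+\frac3{9+s}$ and $\ell_2\le\frac14$. For $n\ge3$ we have $\ell_n\le\frac1{15}$, and $\ell_n\le0$ if $s\le5$.

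Integration by parts gives $\int f\cos\lambda\varphi=\int h\sin\lambda\varphi$ and $\int f\sin\lambda\varphi=-\int h\cos\lambda\varphi$. These identities determine $h$, and we find
\[
U_2=-\frac{\cosh\xi\varphi+\cos\lambda\varphi}{4Z}\int f\cos\lambda\varphi+\frac{\cos\varphi\,\sin((1+i\xi)\varphi)}{2Z}\int f\sin\lambda\varphi .
\]
Functions that are even and odd in $\varphi$ can be treated separately.

\emph{Odd $f$.} Here $m_f=0$. Since $\|\sin\lambda\varphi\|^2=\|\sin((1+i\xi)\varphi)\|^2=Z$, we have $T_2(f)\le\|f\|\,\|f\sin\theta\|$. Let $f^\perp$ be the part of $f$ orthogonal to $\sin2\theta$. Then
\[
\int(\tfrac12+\sin^2\theta)|f|^2-T(f)\ge\tfrac{11}{60}\|f^\perp\|^2+\big(\|f\sin\theta\|-\tfrac12\|f\|\big)^2\ge c\|f\|^2 .
\]
The last inequality holds because $\|\sin2\theta\sin\theta\|=\|\sin2\theta\|/\sqrt2$.

\emph{Even $f$.} Write $f=f_0+\tilde f$, with $f_0$ constant and $\int\tilde f=0$. Then $m_f=2f_0/\lambda$, and
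\[
\|f-m_f\|^2=\|\tilde f\|^2+\frac{\pi s}{4+s}|f_0|^2 .
\]
We always have $\lambda\int U=\int f$. For $f=1$ the solution is $U=1/\lambda+Y$, where
\[
Y=\frac{\cos\lambda\varphi+(i\xi/\lambda)\cosh\xi\varphi}{2\cosh(\pi\xi/2)} .
\]
With $Y_0=\frac12\cos2\varphi$ we obtain
\begin{multline}\label{even}
\int(\tfrac12+\sin^2\theta)|f|^2-T(f)=\frac{\pi s}{4+s}|f_0|^2-2\re\Big(f_0\int\overline{\tilde f}\,(Y-Y_0)\Big)\\
+\int(\tfrac12+\sin^2\theta)|\tilde f|^2-T(\tilde f).
\end{multline}
We claim that
\begin{equation}\label{three}
T_1(\tilde f)\le\int(\tfrac1{15}+\sin^2\theta)|\tilde f|^2,\qquad T_2(\tilde f)\le\tfrac15\|\tilde f\|^2,\qquad \|Y-Y_0\|^2\le\frac29\cdot\frac{\pi s}{4+s}.
\end{equation}
Since $\frac1{15}+\frac15+\frac29<\frac12$, the proposition follows from \eqref{even}, \eqref{three} and Young's inequality.

For $s\ge5$ the first bound holds because $\ell_1\le\frac12$ and $|\tilde f_1|^2\le2\|\tilde f\sin\theta\|^2$. For $s\le5$ we have $T_1(\tilde f)\le\frac8{3\pi}|\int\tilde f(\sin\theta-\frac13)|^2$. We conclude by the Cauchy--Schwarz inequality, since
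\[
\int\frac{(\sin\theta-\frac13)^2}{\frac1{15}+\sin^2\theta}=\frac{7\pi}6-\frac{\sqrt{15}}3\log(4+\sqrt{15})<1.01<\frac{3\pi}8 .
\]

For the second bound we use $-\re(z_1\bar z_2)\le|z_1-z_2|^2/4$. It gives
\[
T_2(\tilde f)\le\frac1{8Z}\Big|\int\tilde f\,(\cosh\xi\varphi+2i\sin2\varphi\sinh\xi\varphi)\Big|^2 .
\]
After subtraction of its mean, the function in parentheses has squared norm $Z(1+\frac8{4+s}-\frac{4\tau}\pi)-\frac\pi2$. It remains to note that
\[
\frac8{4+s}-\frac{4\tau}\pi\le\frac{28s}{(4+s)(6+5s)}\le\frac35 .
\]

For the third bound, direct integration gives
\begin{align*}
\|Y\|^2&=\frac{\tau(2+s)}{2(1+s)(4+s)}+\frac{\pi s}{8(4+s)\cosh^2(\pi\xi/2)},\\
2\re\int YY_0&=\tau\Big(\frac{8+s}{16+s}-\frac{s^2}{(4+s)^2}\Big).
\end{align*}
Since $\cosh^2(\pi\xi/2)\ge1+2s$, it follows that
\[
\|Y-Y_0\|^2\le\frac\pi8+\frac{\pi s}{8(4+s)(1+2s)}-\tau Q,\qquad Q=\frac{128+312s+138s^2-s^3}{2(1+s)(4+s)^2(16+s)} .
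\]
For $s\ge100$ we have $-\tau Q\le\frac12s^{-3/2}$, and the bound is clear. For $s\le100$ we have $Q\ge0$. Inserting the lower bound for $\tau$ and clearing denominators reduces the claim to
\[
3264s+7040s^2-3164s^3-966s^4+1184s^5+70s^6\ge0 .
\]
For $s\le1$ the term $7040s^2$ dominates both negative terms. For $s\ge1$ we use $966s^4\le966s^5$ and $3164s\le7040+218s^3$.
\end{proof}

\subsection{The Lyapunov function}

Let $m=m_p$. Unless indicated otherwise, double integrals are now taken over $(t_0,t_1)\times(0,\pi)$. Put
\[
\mathcal D=\iint\big(|p-m|^2+p|p-g|\big),\qquad B=g(t_0)^2+g(t_1)^2 .
\]
We call an integer $n\in[t_0-2,t_1]$ \emph{full} if $m(n)>g(n)/2$, and \emph{empty} otherwise. We set $p_n=g(n)$ in the first case and $p_n=0$ in the second. Let
\[
H_n=\int_{\mathbb R}\int_0^\pi e^{-|t-n|/2}\big(g(n)|p-p_n|+|p-p_n|^2\big)\dd\theta\dd t .
\]

\begin{lemat}\label{pure}
We have $\sum_nH_n\lesssim\mathcal D+B$. If $n$ and $n+1$ are of different types, then $g(n)^2\lesssim H_n+H_{n+1}$.
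\end{lemat}

\begin{proof}
The second assertion follows from the triangle inequality. For the first, let $[n,n+2]\subset[t_0,t_1]$, and let $h_n$ be the part of $\mathcal D$ over $I_n=[n,n+2]\times(0,\pi)$. By \eqref{mean}, $|m'|\lesssim\int|p-m|\dd\theta$, so $\iint_{I_n}|p-m(n)|^2\lesssim h_n$.

Let $\tilde p=g(t)$ if $n$ is full and $\tilde p=0$ if $n$ is empty. We distinguish whether or not $|p-m(n)|\le g/8$. In both cases, since $m(n)\lesssim g$,
\[
g|p-\tilde p|+|p-\tilde p|^2\lesssim p|p-g|+|p-m(n)|^2\qquad\text{on }I_n .
\]
By \eqref{gw}, $|g'|\lesssim\kappa\int|p-\tilde p|\dd\theta$, so we may replace $\tilde p$ by $p_n$ in the integral. Thus
\[
\iint_{I_n}\big(g|p-p_n|+|p-p_n|^2\big)\lesssim h_n .
\]
Consecutive sets $I_n$ overlap, so $g(n)|p_n-p_{n+1}|\lesssim h_n+h_{n+1}$. Hence the part of $H_n$ over these sets is $\lesssim\sum_je^{-|j-n|/4}h_j$. By \eqref{slow}, the remaining part is $\lesssim g(n)^2(e^{-|n-t_0|/4}+e^{-|n-t_1|/4})$. We sum over $n$.
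\end{proof}

\begin{lemat}\label{energy}
Let $\displaystyle E=\frac{\pi(1-\kappa)}{8\varepsilon}g^2+\frac\pi{4(1-\kappa)}w^2$. Then
\[
E(t_1)+\mathcal D\lesssim E(t_0)+\iint p\,(p-g)_++C_* .
\]
\end{lemat}

\begin{proof}
We write $\approx$ for equality up to an error $\lesssim\kappa\sum H_n+B+C_*$. By \eqref{transp}, $\dyw(pu)=-(\gamma-1)pd+O_*(y^{1/2})p$. We integrate this against $|z|^{-2}$. With $M(t)=\int pU\dd\theta$ we get
\begin{equation}\label{flux}
2\iint pU\approx\big[M\big]_{t_0}^{t_1}-(\gamma-1)\iint pd .
\end{equation}

We insert \eqref{Ug} and the identity $d=(1-\kappa)(p-g)+\kappa(p-2\re\cB_0p)$, which is \eqref{Gg}. The operators $\mathcal R$ and $I-2\re\cB_0$ annihilate constants. Let $\vartheta_n(t)$ be a smooth partition of unity subordinate to the intervals $[n,n+2]$. For either operator $\mathcal T$,
\[
\iint\vartheta_np\,\mathcal Tp=\iint\vartheta_n(p-p_n)\mathcal T(p-p_n)+p_n\iint\vartheta_n\mathcal T(p-p_n).
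\]
The first term is $O(H_n)$ by the $L^2$ bound. The second is $O(H_n)$ because $\mathcal T^*\vartheta_n$ is bounded and decays like $e^{-|t-n|}$. For $\cB_0$, boundedness follows from one integration by parts in $x$. The intervals that contain $t_0$ or $t_1$ contribute $O(B)$. Hence both terms with the factor $\kappa$ are $\approx0$.

Let $f=p-g/2$. By \eqref{gw}, $|g'|\lesssim\kappa\int|p-p_n|\dd\theta$ for every $n$. Therefore $\iint f\,\cU g\approx\iint fg\sin^2\theta$. By \eqref{mean} and integration by parts, $\iint g\,\cU p\approx\frac12\iint gp$. It follows that
\[
2\iint p\,(\cU p-g\sin^2\theta)\approx2\iint f\,\cU f-\iint\frac{g^2}4+\frac12\iint gp\cos2\theta .
\]
By \eqref{gw}, the last term and the term with $w$ in \eqref{Ug} are exact derivatives. So \eqref{flux} becomes
\[
\big[E+M\big]_{t_0}^{t_1}\approx(1-\kappa)\Big(2\iint f\,\cU f-\iint\frac{g^2}4+(\gamma-1)\iint p(p-g)\Big).
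\]
We apply Proposition \ref{quad} to the restriction of $f$ to $(t_0,t_1)$. The restriction costs $O(B)$. Moreover
\[
\iint(\tfrac12+\sin^2\theta)f^2-\iint\frac{g^2}4=\iint(\tfrac12+\sin^2\theta)\,p(p-g),
\]
and $\iint|f-m_f|^2\approx\iint|p-m|^2$. Since $p(p-g)=-p|p-g|+2p(p-g)_+$, we obtain
\[
\big[E+M\big]_{t_0}^{t_1}+c\mathcal D\le C\iint p(p-g)_++C\kappa\sum H_n+CB+C_* .
\]
Finally $g^2+|M|\lesssim g^2+g|w|\lesssim\sqrt\kappa\,E$, and Lemma \ref{pure} completes the proof.
\end{proof}

\subsection{Estimate of the excess pressure}

It remains to control $(p-g)_+$. If $S$ is large, the pressure at a point depends on the flux far upstream, while the dissipation may be as small as $g^2/S$ per scale. We therefore need an estimate with no loss of $\log S$.

For $t\ge t_0$ and $|z|=r=e^{-t}$ we write $g=g(t)$, $S=S(ir)$, and
\[
\mathsf e(z)=\big(p(z)-G(ir)\big)_+,\qquad D(t)=\frac1{g(t)}\int_{\mathbb R}\int_0^\pi e^{-|t'-t|/2}|p-g(t)|\dd\theta\dd t' .
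\]
By \eqref{Gg}, \eqref{gw} and \eqref{slow},
\begin{equation}\label{D}
|G(ir)-g|\lesssim\kappa g\,(D(t)+S^{-10}),\qquad D(t')\lesssim e^{2|t'-t|/3}D(t),\qquad D\lesssim1 .
\end{equation}

\begin{lemat}\label{excess}
For a.e.\ $z$,
\begin{align}
\mathsf e(z)&\lesssim\kappa^{1/2}g+|G(z)-G(ir)|,\label{ea}\\
\mathsf e(z)&\lesssim\kappa^{1/2}g\,S^{-3/5}(\sin\theta)^{-1/20}.\label{eb}
\end{align}
If $t-\log S\ge t_0+2$, then
\begin{equation}\label{ec}
\int_0^\pi p\,\mathsf e\dd\theta\lesssim\kappa^{1/4}g^2\Big(\frac1S+D(t)+D(t-\log S)+S^{-1/2}\int_{t-\log S}^tD\Big).
\end{equation}
\end{lemat}

\begin{proof}
Let $X(s)$ be the backward trajectory of $z$. We may assume $p(z)>0$. By \eqref{transp}, $1/p$ satisfies a linear equation along $X$, and so
\begin{equation}\label{duh}
\frac1{p(z)}\ge\gamma\int_0^T\exp\Big(-\gamma\int_0^sG(X)\Big)\dd s .
\end{equation}
If $|G(z)-G(ir)|>g/2$, then $\mathsf e(z)\lesssim W(z)\lesssim|G(z)-G(ir)|$. Otherwise $G(z)\ge W(z)/2\asymp g$, and we take $T=4\log(S(z)/\kappa)/W(z)$. The continuity argument after \eqref{path} applies up to this time. It gives $G(X)\le G(z)+C\kappa^{1/2}gS(z)^{-3/5}$. By \eqref{duh}, $p(z)$ satisfies the same bound. This proves \eqref{ea}. Since $\Delta(z,ir)\asymp1/\sin\theta$, \eqref{slow} and \eqref{gain} then give \eqref{eb}.

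We have $p\lesssim g(\sin\theta)^{-1/20}$. So \eqref{eb} implies \eqref{ec} if $S\le\kappa^{-1/4}$. It also bounds the part of the integral where $\sin\theta\le S^{-1/2}$. From now on let $S>\kappa^{-1/4}$ and $\sin\theta>S^{-1/2}$. Put $R=Sy=e^{-t_R}$. We prove
\begin{align}
p(z)-G(iR)&\le C\kappa g\Big(\frac{1+|\log\sin\theta|}S+D(t_R)\Big),\label{up1}\\
g(t_R)-g(t)&\le C\kappa g\Big(\frac1S+D(t)+D(t_R)+S^{-1/2}\int_{t_R}^tD\Big).\label{up2}
\end{align}
Together with \eqref{D} these imply \eqref{ec}, because $D(t_R)\lesssim(\sin\theta)^{-2/3}D(t-\log S)$.

We work in the region $\Delta(\zeta,ir)\le S^{C_1}$. Here $C_1$ is so large that the region contains the trajectory and the supports of all test functions below. For small $\sigma$, \eqref{gain} and \eqref{shear} give in this region
\begin{equation}\label{region}
|\Phi-\Phi(ir)|\lesssim\kappa gS^{-3/5},\qquad W\asymp g,\qquad u=-\omega_0y'+O(gy'),
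\end{equation}
where $\omega_0=\omega(ir)$ and $|\omega_0|\asymp Sg$.

\emph{Proof of \eqref{up1}.} Let $\bar G=G(iR)$ and $\psi(s)=e^{-\gamma\bar Gs}-e^{-\gamma\bar GT}$. The inequality $e^{-x}\ge1-x$, used in \eqref{duh}, gives
\begin{equation}\label{lin}
p(z)-\bar G\le p(z)\Big(e^{-\gamma\bar GT}+\gamma\int_0^T\psi\,(G(X)-\bar G)\dd s\Big).
\end{equation}
Here $p(z)\lesssim g$ and $e^{-\gamma\bar GT}\le\kappa/S$. We split $\psi=\sum_{n\ge0}\psi_n$, where $\psi_n$ is supported in $|gs-n|\le1$ and $|\psi_n|+|\psi_n'|/g\lesssim e^{-n/2}$.

On the support of $\psi_n$ the height $Y=\im X$ is comparable to a number $y_n$, and $|Y'|\lesssim gy_n$. The horizontal speed is comparable to $gR_n$, where $R_n=Sy_n$. So this piece of the trajectory is a graph over a part of an interval $|x-x_n|\le CR_n$. The point $z_n=x_n+iR_n$ satisfies $\Delta(z_n,iR)\lesssim e^{Cn}$.

We express $\Phi(X)-\Phi(z_n)$ by \eqref{diff} with $f=p-g(t_R)$. The region $|\zeta-x_n|\ge S^3R_n$ contributes $O(\kappa g/S)$, and we cut it off smoothly. We split the rest of $f$ at height $y'\asymp y_n$.

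\emph{The lower part.} Here $|f|\lesssim g(y_n/y')^{2\sigma}$. The kernel at $z_n$ contributes $O(\kappa g/S)$, and so does the region $|x'-x_n|\ge2CR_n$. What remains is $2\kappa F'(X)$, where
\[
F(z')=\frac1\pi\int\frac{f_{\rm low}}{z'-\bar\zeta}
\]
and $f_{\rm low}$ is the remaining part of $f$. By Plancherel's theorem, the norm of $F$ in the Hardy space $H^2$ is $\lesssim\int\|f_{\rm low}(\cdot,y')\|_{L^2}\dd y'\lesssim gy_n\sqrt{R_n}$. By the maximal theorem for $H^2$, $g\int|F(X)|\dd s\lesssim gy_n$ on this piece. We also have $|F'(X)|\lesssim g$, so \eqref{region} gives
\[
F'(X)=\frac1{\omega_0Y}\frac{\mathrm d}{\mathrm ds}F(X)+O(g/S).
\]
Integrating by parts, we get $|\int\psi_nF'(X)\dd s|\lesssim e^{-n/2}/S$, apart from a boundary term $O(|F(z)|/(gR))$ at $s=0$. In $F(z)$ the region $|\zeta|\le2r$ contributes $\lesssim gy(1+|\log\sin\theta|)$. The rest contributes $\lesssim\int_{|\zeta|\lesssim R}|f|/|\zeta|\lesssim gRD(t_R)$. These terms are allowed in \eqref{up1}.

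\emph{The upper part.} Let $\chi(\zeta)=(X-\bar\zeta)^{-1}-(z_n-\bar\zeta)^{-1}$. By \eqref{testid} and \eqref{region}, this part has the form
\[
\frac\kappa S\int\Big(\frac{\chi f_1}{y'}+\nabla\chi\cdot f_2\Big).
\]
The functions $f_1,f_2$ do not depend on $X$, are supported in $y'\ge y_n$, and satisfy
\[
|f_1|+|f_2|\lesssim|f|+|d|\lesssim|f|+gD(t_R)+gS^{-3/5}.
\]
Let $a_{jl}$ be the $L^2$ mean of $(|f_1|+|f_2|)/g$ over the layer $\{y'\asymp2^jy_n,\ |x'-x_n|\lesssim2^lR_n\}$, where $j,l\ge0$ and $2^j\lesssim2^lS\lesssim S^4$.

In the region $|\zeta-x_n|\le2CR_n$, the $j$-th layer contributes $\lesssim\kappa ga_{j0}/S$ in the mean along the trajectory. For $\chi$ this follows again from the $H^2$ estimate, and for $\nabla\chi$ from Young's inequality. In the shell $|\zeta-x_n|\asymp2^lR_n$ outside this region, the $j$-th layer contributes $\lesssim2^{-l}\kappa ga_{jl}/S$ pointwise.

On a layer we have $|f|\lesssim g$, and the mean of $|f|/g$ is $\lesssim e^{C(n+l)}2^{-j}SD(t_R)$. Hence
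\begin{align*}
\sum_ja_{jl}&\lesssim\sum_j\min\big(1,e^{C(n+l)}2^{-j}SD(t_R)\big)^{1/2}+\big(D(t_R)+S^{-3/5}\big)\log S\\
&\lesssim1+n+l+SD(t_R).
\end{align*}
So the upper part is $\lesssim\kappa g((1+n)/S+D(t_R))$ in the mean.

The same splitting gives this bound for the oscillation of $\Phi$ on any ball $|z'-\hat z|\le\frac12\im\hat z$ with $\Delta(\hat z,iR)\lesssim e^{Cn}$. In that case all kernels are bounded. A chain of $O(1+n)$ such balls joins $z_n$ to $iR$, and this estimates $G(z_n)-\bar G$. Summing over $n$ in \eqref{lin} proves \eqref{up1}.

\emph{Proof of \eqref{up2}.} Let $\vartheta=\sum\vartheta_n$ be a smoothed indicator of $[t_R,t]$, written as a sum of $O(\log S)$ bumps of unit width. By \eqref{gw},
\[
g(t_R)-g(t)=\frac{2\varepsilon}\pi\int\vartheta p\,\frac{\cos2\theta}{|\zeta|^2}+O\big(\kappa g(D(t)+D(t_R))\big),
\]
where now $\theta=\arg\zeta$. Let $h(\theta)$ be the Lipschitz function that vanishes for $\sin\theta\le S^{-1/2}$ and satisfies $h'=\cos2\theta+\text{const}$ elsewhere. The constant is $O(S^{-1/2})$, and $|h|\lesssim\sin\theta$.

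The function $\cos2\theta-h'$ has mean zero, and it is positive for $\sin\theta\le S^{-1/2}$. We subtract $G(ie^{-t'})$ from $p$ on each circle $|\zeta|=e^{-t'}$, and use \eqref{eb} and \eqref{D}. This gives
\[
\int\vartheta p\,\frac{\cos2\theta-h'}{|\zeta|^2}\le Cg\Big(\frac1S+S^{-1/2}\int_{t_R}^tD\Big).
\]
Next, $h'/|\zeta|^2=-\partial_{x'}(h/y')$, so
\[
\int\vartheta p\,\frac{h'}{|\zeta|^2}=-\sum_n\int\big(p-g(n)\big)\,\partial_{x'}\frac{\vartheta_nh}{y'}+\int p\,\frac h{y'}\,\partial_{x'}\vartheta .
\]
By \eqref{test} and \eqref{region}, the $n$-th term of the sum is $\lesssim gS^{-1/2}(D(n)+S^{-3/5})$. The last integral is supported at the two ends of the interval. It equals
\[
-\big(g(t_R)-g(t)\big)\int_0^\pi h\cot\theta\dd\theta+O\big(g(D(t)+D(t_R))\big).
\]
After multiplication by $2\varepsilon/\pi$, its first term is absorbed by the left-hand side. This proves \eqref{up2}.
\end{proof}

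\begin{proof}[Proof of Proposition \ref{lyap}]
Let $J_n$ be the part of $\iint p(p-g)_+$ over $n\le t\le n+1$, and let $S_n=S(ie^{-n})$. We use $(p-g)_+\le\mathsf e+|G(ir)-g|$. By \eqref{D}, the second term contributes $\lesssim\kappa H_n$ for either type of $n$. The remainders add up to at most $C_*$. For the first term we distinguish three cases.

(i) \emph{The index $n$ is empty.} By \eqref{Gg}, the $L^2$ norm of $G-G(ir)$ over $n\le t\le n+1$ is $\lesssim\kappa H_n^{1/2}$. So \eqref{ea} gives a contribution $\lesssim\kappa^{1/2}H_n$.

(ii) \emph{The index $n$ is full, and $[n-\log S_n-C,n+C]$ contains an empty index or one of $t_0,t_1$.} Then this interval contains a point $j$ that is an endpoint or an index at which the type changes. By \eqref{eb}, the contribution is
\[
\lesssim\kappa^{1/2}g(n)^2S_n^{-3/5}\lesssim\kappa^{1/2}g(j)^2e^{-|n-j|/2}.
\]
By Lemma \ref{pure}, the sum over all such $n$ is $\lesssim\kappa^{1/2}(\sum H_j+B)$.

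(iii) \emph{That interval lies in $(t_0,t_1)$ and all its indices are full.} For these indices $g(j)^2D(j)\lesssim H_j$. Here we use the failure of \eqref{small}. Let $j_n=\lfloor n-\log S_n\rfloor$. On the box in \eqref{small} at scale $e^{-n}$, the mean of $|G-g(j_n)|$ is $\lesssim\kappa g(n)$, by \eqref{gain} and \eqref{D}. Hence the mean of $|p-g(j_n)|$ over the box is at least $\eta_0g(n)/2$. The box fills a fraction $\asymp1/S_n$ of a half-disc of radius $\asymp e^{-j_n}$. Therefore
\[
1/S_n\lesssim D(j_n).
\]
By \eqref{ec}, the contribution is $\lesssim\kappa^{1/4}\big(H_{j_n}+\sum_je^{-|n-j|/2}H_j\big)$. By \eqref{gain}, $S_n\asymp S_{j_n}$. So $j_n$ determines $n$ up to a bounded error, and the sum over all such $n$ is $\lesssim\kappa^{1/4}\sum H_j$.

Altogether, by Lemma \ref{pure},
\[
\iint p(p-g)_+=\sum_nJ_n\lesssim\kappa^{1/4}(\mathcal D+B)+C_* .
\]
For small $\kappa$, Lemma \ref{energy} now gives $E(t_1)\lesssim E(t_0)+C_*\le C_*$. Hence $g(t_1)\le C_*$.
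\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Passage to the limit}

It remains to prove Theorem \ref{exist}. By Theorem \ref{main}, any weak solution with the given mass will do. For $b=0$ such a solution, with $\varrho\in L^{2\gamma}$, was constructed by Lions \cite[Chapter 6]{lions}.

Let $b>0$. We use the slip problem and let the friction tend to infinity. By \cite[Theorem 1.2]{las}, for each $n\ge1$ there is a solution $(\varrho_n,\ve_n)$ with the given mass, with $\ve_n\cdot\mathbf n=0$ on $\partial\Omega$, and with friction coefficient $n$. It satisfies $\varrho_n,1/\varrho_n\in L^\infty$ and $\ve_n\in W^{1,q}$ for all $q<\infty$.

The proof of the energy estimate \cite[Proposition 1.4]{las} applies to these solutions uniformly in $n$. Indeed, the friction term is nonnegative in the energy identity, and the Bogovskii test functions vanish on $\partial\Omega$. Thus
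\[
\|\ve_n\|_{W^{1,2}}+\|P(\varrho_n)\|_{L^2}+\sqrt n\,\|\ve_n\|_{L^2(\partial\Omega)}
\]
is bounded. Along a subsequence, $\ve_n\rightharpoonup\ve\in W^{1,2}_0$, $\varrho_n\rightharpoonup\varrho$ in $L^{2\gamma}$, and $P(\varrho_n)\rightharpoonup\overline P$ in $L^2$. The limit has the given mass and satisfies \eqref{mom} and \eqref{mass} with $\overline P$ in place of $P(\varrho)$.

By \eqref{CR}, $\bar\partial\Phi_n$ is bounded in $L^r$ for some $r>1$. So the fluxes $G_n$ converge strongly in $L^2_{\rm loc}$ to $\overline G=\overline P/(2\mu+\nu)-\dyw\ve$. Since $2\gamma>2$, the products $\varrho_nG_n$ are equi-integrable, and $\int\varrho_nG_n\to\int\varrho\,\overline G$. Renormalisation gives $\int\varrho_n\dyw\ve_n=\int\varrho\dyw\ve=0$. Hence
\[
\int_\Omega P(\varrho_n)\varrho_n\longrightarrow\int_\Omega\overline P\varrho .
\]
As in \cite{las}, we conclude by Minty's argument. The inverse $P^{-1}\colon\mathbb R\to(0,\infty)$ is continuous, increasing and of sublinear growth. So for every $\phi\in L^2(\Omega)$,
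\[
\int_\Omega(\overline P-\phi)\big(\varrho-P^{-1}(\phi)\big)\ge0 .
\]
Taking $\phi=\overline P\pm s\psi$ with $\psi\in L^\infty(\Omega)$ and letting $s\to0^+$ gives $\varrho=P^{-1}(\overline P)$. Thus $(\varrho,\ve)$ is a weak solution, and Theorem \ref{exist} follows. \qed

\end{document}
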